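\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{pro}[theorem]{Problem}
\newenvironment{problem}{\begin{pro} \rm}{\end{pro}}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\hgt}{ht}

\title{Contractible nodal lines\\ on negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komendarczyk showed that every closed orientable surface has a metric whose
first eigenfunction vanishes on a single contractible circle. In positive
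genus the induced contact structure is then overtwisted. He asked whether a
curvature condition, hyperbolicity in particular, can prevent contractible
nodal lines. We show that in every genus $\gamma\ge2$ his theorem holds with
a negatively curved metric, and that the curvature can be confined to
$[-1-\eps_\gamma,-1]$ with
$\eps_\gamma=(1+o(1))(\log\log\gamma/\log\gamma)^2$. Replacing $\eps_\gamma$
by $c/\log^2\gamma$ with $c<4\pi^2$ would produce hyperbolic surfaces of
large genus with $\lambda_1>1/4$, whose existence is an open problem. In
constant curvature we obtain such a circle for a first eigenfunction of the
Klein quartic, and for some eigenfunction in every genus.
\end{abstract}

\begin{center}
\small {\bf keywords}: nodal lines, dividing curves, negative curvature,
random covers.
\end{center}

\section{Introduction.}
\subsection{Payne's conjecture and curvature.}
A membrane vibrating at a pure frequency stays at rest along the zero set of
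an eigenfunction of the Laplacian. This {\it nodal set} is a graph
\cite{Cheng}, and the components of its complement are the {\it nodal
domains}. By Courant's theorem, the first nonconstant eigenfunction of a
closed surface has exactly two of them. Payne \cite{Payne} conjectured that
the second Dirichlet eigenfunction of a plane domain has no closed nodal
line. This fails for multiply connected domains \cite{HHN}, even with one
hole \cite{FL}. A proof for simply connected domains has been announced in
\cite{SC}.

Komendarczyk \cite{Kom} studied the analogue for closed surfaces. His main
theorem gives, on every closed orientable surface, a metric for which the
first nodal set is one circle bounding a disc. Lisi \cite{Lisi} then realized
every dividing set as the nodal set of some eigenfunction. In dimensions at
least three, Enciso and Peralta-Salas \cite{EP} prescribed the first nodal
set, and with Steinerberger \cite{EPS} they did so, up to a small
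deformation, within a conformal class. These results do not restrict the
curvature. Indeed, the surfaces of \cite{Kom} are spheres with very small
handles, and the nodal circle comes from the sphere. The last problem of
\cite{Kom} is the following, with the hyperbolic case singled out.

\begin{problem}\label{pr:curv}
Is there a condition on the curvature of a closed surface which forces the
nodal lines of an eigenfunction to be homotopically nontrivial?
\end{problem}

The earlier results that we know of point towards a positive answer. On a
hyperbolic surface, no eigenfunction with eigenvalue at most $1/4$ has a
disc as a nodal domain (Otal \cite{Otal}). Fortier Bourque and Petri
\cite{FP} extended this to an interval beyond $1/4$. The first nodal sets
prescribed by Mondal \cite{Mondal} on hyperbolic surfaces consist of
essential curves.

We show that neither negative curvature nor any amount of pinching is such a
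condition. Our principal result, Theorem \ref{th:main}, is that {\it every
closed orientable surface of genus $\gamma\ge2$ has a negatively curved
metric with simple first eigenvalue whose first nodal set is one circle
bounding a disc, and that one can have}
\[
 -1-\eps_\gamma\le K\le-1,\qquad
 \eps_\gamma=(1+o(1))\Bigl(\frac{\log\log\gamma}{\log\gamma}\Bigr)^2
 \quad(\gamma\to\infty).
\]
The condition $K\equiv-1$ does not suffice either. By Theorem \ref{th:hyp},
the Klein quartic has a first eigenfunction with such a nodal set, and in
every genus some eigenfunction of some hyperbolic metric has one.

We do not decide whether $\eps_\gamma=0$ is possible for a first
eigenfunction when $\gamma\ne3$. By Proposition \ref{th:barrier}, any bound
$\eps_\gamma\le c/\log^2\gamma$ with $c<4\pi^2$ in infinitely many genera
would give hyperbolic surfaces of arbitrarily large genus with
$\lambda_1>1/4$. Their existence is open (see \cite{HP}). Our pinching is
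within a factor of order $(\log\log\gamma)^2$ of this threshold.

\subsection{Outline and terminology.}
Section \ref{sec:nodal} recalls the link with contact structures and
describes nodal sets on spheres. Section \ref{sec:hyp} treats constant
curvature. Section \ref{sec:neg} proves the main theorem. There we follow
Hide and Magee \cite{HM} in using random covers of the thrice punctured
sphere, and we estimate their spectral gap by the polynomial method of Chen,
Garza-Vargas, Tropp and van Handel \cite{CGTV}. Cusps are closed in pairs, as
in \cite{BBD}.

Surfaces are connected and oriented, and metrics are smooth unless cone
points are mentioned. We write $K$ for the Gauss curvature, $\Delta\ge0$ for
the Laplacian, $0=\lambda_0<\lambda_1\le\cdots$ for its eigenvalues, and
$\Xi(u)$ for the nodal set of $u$. On a surface of finite area whose ends are
hyperbolic cusps, the spectrum below $1/4$ is discrete, and we only use
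eigenvalues in this range. The letters $C,c$ denote positive constants that
may change from line to line. We fix a smooth function
$\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$.

\section{Nodal lines and dividing curves.}\label{sec:nodal}

\begin{definition}
An eigenfunction $u$ is of disc type if $\Xi(u)$ is a single circle bounding
a disc and $du\neq0$ along it. A metric is of disc type if $\lambda_1$ is
simple and its eigenfunction is of disc type.
\end{definition}

An eigenfunction $u$ on $\Sigma$ with regular nodal set induces a contact
form on $\Sigma\times\mathbb R$. It is an eigenform of the curl operator for
the product metric, and its dividing set on $\Sigma$ is $\Xi(u)$
\cite[\S2]{Kom}. By Giroux's criterion \cite{Giroux}, if $\Sigma\ne S^2$ and
a dividing curve is contractible, then no neighborhood of $\Sigma$ is tight.
So the examples in Theorems \ref{th:hyp} and \ref{th:main} all induce
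overtwisted contact structures.

We shall obtain eigenfunctions of disc type by lifting them from spheres.

\begin{lemma}\label{th:sphere}
Let $O$ be a sphere with finitely many cusps and cone points, the cone angles
being of the form $2\pi/m$. Let $u$ be an eigenfunction on $O$ with exactly
two nodal domains and no zeros near the cusps.
\begin{itemize}
\item[(a)] $\Xi(u)$ is a Jordan curve, and exactly two nodal sectors meet at
each of its points. In particular it is regular away from the cone points.
\item[(b)] If $O$ has no cusps and $u$ is invariant under a nontrivial
rotation of finite order, then $u$ has opposite signs at its two fixed
points.
\item[(c)] Let $M\to O$ be a finite orbifold cover by a smooth surface.
Suppose that $\Xi(u)$ separates one cone point $p$ from all other cone points
and cusps, and that $p$ has a single preimage. Then $u$ lifts to an
eigenfunction of disc type.
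\end{itemize}
\end{lemma}
\begin{proof}
Near a zero, the leading term of $u$ is $\operatorname{Re}(c\zeta^k)$ in a
conformal coordinate $\zeta$, and there are $2k$ sectors of alternating signs
\cite{Cheng}. At a cone point this is seen in a smooth local cover. If
$k\ge2$, join two positive sectors by an arc in $\{u>0\}$. This gives a
Jordan curve through the zero which separates two negative sectors, although
$\{u<0\}$ is connected. Hence $k=1$ and $\Xi(u)$ is a union of disjoint
circles. There is only one, since there are two nodal domains.

In (b), $u$ does not vanish at a fixed point, since
$\operatorname{Re}(c\zeta)$ is not invariant. The closure of each nodal
domain is an invariant disc, so it contains a fixed point. In (c), the
preimage of the closed disc containing $p$ is a cover branched at one point,
hence a disc.
\end{proof}

We also record two formulas obtained by integration by parts. If
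$\Delta f=\lambda f$ and $\chi$ is a bounded Lipschitz function, then
\begin{equation}\label{eq:loc}
 \int|\nabla(\chi f)|^2=\lambda\int\chi^2f^2+\int|\nabla\chi|^2f^2 .
\end{equation}
If $F$ vanishes at the ends of a cylinder with metric
$dr^2+\phi(r)^2d\theta^2$, then the substitution $U=\sqrt\phi\,F$ gives
\begin{equation}\label{eq:hardy}
 \int|\nabla F|^2\ge\int\Bigl(\frac{\phi''}{2\phi}
 -\frac{\phi'^2}{4\phi^2}\Bigr)F^2 .
\end{equation}
In a hyperbolic cusp the bracket equals $1/4$.

\section{Closed nodal lines in constant curvature.}\label{sec:hyp}

\begin{theorem}\label{th:hyp}
\begin{itemize}
\item[(i)] In every genus $\gamma\ge2$ there is a closed hyperbolic surface
with an eigenfunction of disc type.
\item[(ii)] The Klein quartic, with its hyperbolic metric, has a first
eigenfunction of disc type.
\item[(iii)] In genus $2$ there are metrics of disc type arbitrarily
$C^\infty$-close to the hyperbolic metric of the Bolza surface.
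\end{itemize}
\end{theorem}

For (ii) and (iii) we use the following result of Fortier Bourque and Petri
\cite{FP}, whose proof is computer-assisted: {\it the multiplicity of
$\lambda_1$ is $8$ on the Klein quartic and $3$ on the Bolza surface.}

\subsection{Equilateral triangles.}
For $N\ge5$, let $O_N$ be the double of the hyperbolic triangle whose three
angles are $\pi/N$. Denote its cone points by $p_1,p_2,p_3$.

\begin{lemma}\label{th:triangle}
$O_N$ has a first eigenfunction with $u(p_1)>0>u(p_2)=u(p_3)$.
\end{lemma}
\begin{proof}
Let $E$ be the space of first eigenfunctions that are even under the exchange
of the two faces. To see that $E\neq0$, we compare the Neumann and Dirichlet
spectra of the triangle by the argument of Friedlander, Mazzeo and Filonov
(see \cite{Mazzeo,Filonov}). Let $\psi$ be the Dirichlet ground state, with
eigenvalue $\lambda=1/4+t^2$. In the upper half plane, $e=y^{1/2+it}$
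satisfies $\Delta e=\lambda e$ and $|\nabla e|^2=\lambda|e|^2$. So the form
$\int|\nabla f|^2-\lambda|f|^2$ vanishes on the span of $\psi$ and $e$. Hence
the first positive Neumann eigenvalue is at most $\lambda$, and $E\ne0$.

The dihedral group of the triangle acts on $E$. Its rotation $\tau$, with
$\tau p_i=p_{i+1}$, fixes the centers of the two faces. By Lemma
\ref{th:sphere}(b), $E$ has no nonzero $\tau$-invariant vector. So $E$ is a
sum of two-dimensional irreducible representations, and it contains some
$v\ne0$ that is odd under the reflection fixing $p_1$. By Lemma
\ref{th:sphere}(a), $\Xi(v)$ is exactly the fixed circle of this reflection.
After scaling, the values of $v$ at $p_1,p_2,p_3$ are therefore $0,1,-1$.
The function $u=v\circ\tau-v\circ\tau^{-1}$ has the values $2,-1,-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:hyp}.}
\begin{proof}[Proof of (i)]
Let $N=2\gamma+1$. The curve $y^N=x(x-1)$ has genus $\gamma$. It is an
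$N$-fold cover of the sphere, totally branched over three points and
unbranched elsewhere. The metric of $O_N$ lifts to a smooth hyperbolic metric
on it. Apply Lemmas \ref{th:triangle} and \ref{th:sphere}(c).
\end{proof}

\begin{proof}[Proof of (ii)]
The automorphism group $\mathrm{PSL}(2,7)$ of the Klein quartic contains a
subgroup $\ZZ_7$ with three fixed points and quotient $O_7$. The normalizer
of $\ZZ_7$ and complex conjugation together permute its six nontrivial
characters transitively. These characters therefore have equal multiplicities
in the complexified first eigenspace, which has dimension $8$. It follows
that some first eigenfunction is $\ZZ_7$-invariant. Thus $O_7$ and the Klein
quartic have the same $\lambda_1$, and we conclude as in (i).
\end{proof}

\begin{proof}[Proof of (iii)]
The Bolza surface is the curve $y^2=x^5-x$. Let $g$ be its hyperbolic metric
and $E$ its first eigenspace. Put $\tau(x,y)=(ix,e^{i\pi/4}y)$, $p=(0,0)$ and
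$q=(1,0)$. The automorphism group $\mathrm{GL}(2,3)$ contains a quaternion
group whose center is generated by the hyperelliptic involution $\tau^4$. So
the $\tau^4$-odd part of $E$ has dimension divisible by $4$. Since
$\dim E=3$, all of $E$ descends to the $x$-sphere.

Some element of $E$ is nonzero at $p$. Otherwise each element would be
$\operatorname{Re}(cx)$ plus higher order terms near $x=0$. A nonzero element
would have $c=0$, contrary to Lemma \ref{th:sphere}(a).

Let $\varphi\ge0$ be smooth, $\tau$-invariant, of integral $1$, and supported
very near $p$. The quadratic form $\int\varphi v^2$ on $E$ is close to
$v(p)^2$. So its largest eigenvalue is simple, with an eigenvector that does
not vanish at $p$. If $b_j$ are the eigenvalues of this form, the metric
$g'=(1+t\varphi)g$ splits $\lambda_1$ into $\lambda_1(1-tb_j)+o(t)$. Hence
for small $t>0$ the eigenvalue $\lambda=\lambda_1(g')$ is simple, and its
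eigenfunction $u$ satisfies $u(p)\ne0$. In particular $u\circ\tau=u$.

We can also arrange that $u(q)\ne0$. Suppose $u(q)=0$, and let $G$ be the
kernel of the inverse of $\Delta_{g'}-\lambda$ on $u^\perp$. Along the family
$(1+t'\varphi')g'$, the derivative of $u(q)$ at $t'=0$ is
$\lambda\int G(q,\cdot)\varphi'u$. The function $G(q,\cdot)$ tends to
$+\infty$ at $q$ and is smooth elsewhere. So the derivative is nonzero if
$\varphi'$ is the $\tau$-average of a bump function supported in
$\{u>0\}$ sufficiently near $q$. A small $t'\neq0$ gives $u(q)\ne0$ and
preserves the other properties.

Now $u$ descends to a function on the sphere with two nodal domains,
invariant under $x\mapsto ix$. It has one common sign at $\pm1,\pm i$. By
Lemma \ref{th:sphere}(b) it has opposite signs at $0$ and $\infty$. So its
nodal curve separates one of the six branch values from the other five, and
Lemma \ref{th:sphere}(c) applies.
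\end{proof}

\section{Closed nodal lines in negative curvature.}\label{sec:neg}
We now turn to the principal result.

\begin{theorem}\label{th:main}
Every closed orientable surface of genus $\gamma\ge2$ carries a metric of
disc type with $K<0$. Moreover, these metrics can be chosen so that
\[
 -1-\eps_\gamma\le K\le-1,\qquad\text{where}\quad
 \eps_\gamma=(1+o(1))\Bigl(\frac{\log\log\gamma}{\log\gamma}\Bigr)^2
 \quad\text{as }\gamma\to\infty .
\]
\end{theorem}

The first assertion follows by adding handles to the example of genus $2$.
For the second, we take a cover of degree $n=2\gamma-1$ of the thrice
punctured sphere that has one cusp of full width and a nearly optimal
spectral gap. We replace this cusp by a hyperbolic disc of radius about
$\log n$, and enlarge the metric slightly near the center. This creates an
eigenfunction below the gap which comes from a sphere, so that Lemma
\ref{th:sphere} controls its nodal set. The difficulty is that the
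enlargement also lowers the nonradial modes of the disc. Keeping them above
the radial mode is what costs the factor $\log\log\gamma$.

\subsection{Convergence of eigenfunctions under gluing.}
Let $X$ be a surface of disc type, either closed or with hyperbolic cusps and
$\lambda_1<1/4$. Let $X^\circ$ be $X$ with a finite, possibly empty, set of
points removed from outside the closed nodal disc. Let $X_j$ be closed
surfaces such that each compact subset of $X^\circ$ is identified with a
subset of $X_j$ for large $j$, the metrics converging smoothly on it.

\begin{lemma}\label{th:glue}
Suppose that there is $\Lambda>\lambda_1(X)$ with the following property. For
each $\eta>0$ there is a compact $D\subset X^\circ$ such that, for large $j$,
every normalized eigenfunction $f$ of $X_j$ with eigenvalue at most $\Lambda$
satisfies $\int_{X_j\setminus D}f^2<\eta$. Then $X_j$ is of disc type for
large $j$.
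\end{lemma}
\begin{proof}
Since $C_c^\infty(X^\circ)$ is dense in $H^1(X)$, the min-max principle gives
$\limsup\lambda_1(X_j)\le\lambda_1(X)$. By elliptic estimates, normalized
eigenfunctions with eigenvalues at most $\Lambda$ converge along a
subsequence in $C^\infty_{\rm loc}(X^\circ)$. The limits have finite energy,
so by the same density they are eigenfunctions of $X$. By hypothesis, inner
products pass to the limit. As $X$ has only two eigenvalues in
$[0,\lambda_1(X)]$, the eigenvalue $\lambda_1(X_j)$ is simple for large $j$,
and its eigenfunction converges up to sign to that of $X$. It therefore has a
regular nodal circle bounding a disc. An eigenfunction changes sign near each
of its zeros, so any further zero would produce a third nodal domain.
\end{proof}

\begin{lemma}\label{th:handle}
If a closed surface of genus $\gamma$ has a metric of disc type with $K<0$,
then so does a closed surface of genus $\gamma+1$.
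\end{lemma}
\begin{proof}
Choose disjoint conformal discs $\{|z_i|<1\}$, $i=1,2$, away from the nodal
disc, and write the metric on them as $e^{\psi_i}|dz_i|^2$. For small $t>0$,
remove the sets $\{|z_i|\le t\}$ and identify the remaining annuli by
$z_1z_2=t$. On the resulting neck use the metric
\[
 \beta(3|z_2|)\,e^{\psi_1}|dz_1|^2+\beta(3|z_1|)\,e^{\psi_2}|dz_2|^2 .
\]
Where one of the $|z_i|$ is at least $1/3$, this is $C^2$-close to the old
metric. Elsewhere it is the sum of two negatively curved conformal metrics.
Such a sum is negatively curved, because $\log(e^a+e^b)$ is strictly
subharmonic when $a$ and $b$ are.

It remains to check the hypothesis of Lemma \ref{th:glue} as $t\to0$, for any
fixed $\Lambda$. Put $r=-\log|z_1|\in(0,L)$, where $L=-\log t$. The area
element of the neck is at most $C(e^{-2r}+e^{-2(L-r)})\,dr\,d\theta$. Cut $f$
off within distance $1$ of the two ends. The result has bounded energy, so
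Cauchy--Schwarz gives $\int f(r,\theta)^2d\theta\le C\min(r,L-r)$ for
$1\le r\le L-1$. Hence the mass of $f$ in $r_0\le r\le L-r_0$ is at most
$Cr_0e^{-2r_0}$.
\end{proof}

\begin{lemma}\label{th:cusps}
Let $X$ be of disc type, with an even number of hyperbolic cusps and
$\lambda_1<1/4$. Then the cusps can be joined in pairs by necks of curvature
arbitrarily close to $-1$, so that the resulting closed surface is of disc
type.
\end{lemma}
\begin{proof}
Truncate the cusps along horocycles of one small length $c$. Join each pair
by a cylinder $[0,2L]\times\mathbb R/\ZZ$ with metric
$dr^2+\phi^2d\theta^2$, where
\[
 \phi(r)=c\bigl(1-\beta(2L-r)\bigr)e^{-r}+c\bigl(1-\beta(r)\bigr)e^{r-2L}.
\]
As $L\to\infty$ we have $-K=\phi''/\phi=1+o(1)$ and $|\phi'/\phi|\le1+o(1)$,
uniformly. Fix $\Lambda\in(\lambda_1(X),1/4)$. Let $\chi$ be supported in the
necks and equal to $1$ on $[r_0,2L-r_0]$, with $|\nabla\chi|\le1/r_0$. By
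\eqref{eq:loc} and \eqref{eq:hardy},
$(1/4-\Lambda-o(1))\int\chi^2f^2\le r_0^{-2}$. So Lemma \ref{th:glue}
applies.
\end{proof}

\subsection{Covers with a long cusp.}
Let $\Gamma=\Gamma(2)$ be the free group generated by $a:z\mapsto z+2$ and
$b:z\mapsto z/(2z+1)$. The thrice punctured sphere $Y=\Gamma\backslash\HH$
has no eigenvalue in $(0,1/4)$; see for instance \cite{OR}.

\begin{proposition}\label{th:cover}
For all large $n$ there is a cover $X_n\to Y$ of degree $n$ with a single
cusp over $\infty$ such that
\[
 \int|\nabla f|^2\ge\Bigl(\frac14-\frac{C}{\log^2n}\Bigr)\int f^2
 \qquad\text{for all }f\in H^1(X_n)\text{ with }\int f=0 .
\]
\end{proposition}

For uniformly random covers, a gap $1/4-o(1)$ is due to Hide and Magee
\cite{HM}. Rates for other models were obtained by the polynomial method in
\cite{HMT,SW}. A uniform cover has a single cusp over $\infty$ only with
probability $1/n$, so we carry out the method of \cite{CGTV} for covers
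conditioned on this event.

\begin{proof}
Define $\sigma:\Gamma\to S_n$ by letting $\sigma(a)$ be a uniform $n$-cycle
and $\sigma(b)$ an independent uniform permutation. The associated cover
$X_n$ is connected and has one cusp over $\infty$. Call a function on $X_n$
{\it new} if it sums to zero on each fiber. The new functions form the
orthogonal complement of those lifted from $Y$. So it suffices to exclude new
eigenfunctions with eigenvalue $1/4-t^2$ and $t\ge C/\log n$.

\smallskip
{\it Step 1: a compact operator.} The three cusps of $Y$ have disjoint
neighborhoods isometric to $\{y>1\}/\langle a\rangle$. Let $\hgt$ be $y$ on
these and $1$ elsewhere, and lift it to all covers. Let $H\ge2$ be a
parameter, independent of $n$ until Step 4. Write $1_H$ for the indicator of
$\{\hgt\le H\}$.

Fix a continuous kernel $k(z,z')\ge0$ on $\HH$ of integral $1$ which depends
only on $d=d(z,z')$ and vanishes for $d\ge1$. The corresponding operator
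$\mathcal K$ multiplies an eigenfunction with eigenvalue $1/4-t^2$ by
\[
 h(t)=\int_\HH k\,\Phi_t(d)\,dz',\qquad
 \Phi_t(d)=\frac1{2\pi}\int_0^{2\pi}(\cosh d+\sinh d\cos\theta)^{t-1/2}d\theta .
\]
Put $\rho=h(0)\in(0,1)$. Since $\Phi_t$ is even in $t$, we have
$h(t)\ge\rho+ct^2$ for real $t$. For imaginary $t$ we have
$|\Phi_t|\le\Phi_0\le C(1+d)e^{-d/2}$, and so $|h(t)|\le\rho$. The spherical
inversion and Plancherel formulas then bound the convolution powers of $k$:
\begin{equation}\label{eq:conv}
 k^{*m}(z,z')\le C\rho^m(1+d)e^{-d/2}\qquad(m\ge2).
\end{equation}

Let $T$ be the restriction of $1_H\mathcal K1_H$ to the new functions on
$X_n$. It is self-adjoint and $\|T\|\le1$. The injectivity radius of $Y$ is
at least $c/H$ on $\{\hgt\le H\}$, so the kernel of $1_H\mathcal K1_H$ on
$X_n$ is at most $CH^2$. Hence $\Tr T^2\le CH^2n$.

Suppose that $f$ is a normalized new eigenfunction with eigenvalue $1/4-t^2$,
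where $t\ge3/\log H$. Let $\chi'$ rise from $0$ to $1$ on
$1\le\hgt\le\sqrt H$, and let $\chi$ fall from $1$ to $0$ on
$\sqrt H\le\hgt\le H$, both linearly in $\log\hgt$ and both constant outside
these ranges. They are $(2/\log H)$-Lipschitz. By \eqref{eq:loc} and
\eqref{eq:hardy}, $t^2\|\chi'f\|^2\le4/\log^2H$, and therefore
$\|\chi f\|^2\ge1/2$. Writing $k$ also for the kernel of $\mathcal K$ on
$X_n$, we get
\begin{align*}
 \langle T\chi f,\chi f\rangle
 &=h(t)\|\chi f\|^2-\frac12\iint k(z,z')\bigl(\chi(z)-\chi(z')\bigr)^2f(z)f(z')\\
 &\ge\Bigl(\rho+ct^2-\frac4{\log^2H}\Bigr)\|\chi f\|^2 .
\end{align*}
So there is a constant $A$ such that, if $t\ge A/\log H$, then $T$ has an
eigenvalue at least $\rho+1/\log^2H$.

\smallskip
{\it Step 2: expansion of traces.} Let $\mathcal F$ be the ideal
quadrilateral with vertices $-1,0,1,\infty$, a fundamental domain for
$\Gamma$. Let $k_m$ be the kernel of $(1_H\mathcal K1_H)^m$ on $\HH$. For a
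polynomial $P$ of degree at most $q$,
\[
 \Tr T^2P(T)=\sum_{w\in\Gamma}c_P(w)\bigl(\fix\sigma(w)-1\bigr),\qquad
 c_{x^m}(w)=\int_{\mathcal F}k_{m+2}(z,wz)\,dz,
\]
where $c_P$ is linear in $P$ and $\fix$ counts fixed points. On
$\{\hgt\le eH\}$, distinct sides of the tiling by translates of $\mathcal F$
are at least $c/H$ apart. So a geodesic segment of length at most $1$ starting
in $\{\hgt\le H\}$ crosses at most $CH$ sides. Hence $c_P(w)=0$ unless the
word length satisfies $|w|\le J:=\lceil CH\rceil(q+2)$.

We compute $\EE\fix\sigma(w)$ by the classical count of Nica \cite{Nica}. We
may take $w\ne1$ cyclically reduced. Let $n>J\ge|w|$. Starting from a fixed
point of $\sigma(w)$, the word $w$ traces out a connected rooted graph with
edges labeled $a$ and $b$. Consider a possible graph with $v$ vertices and
with $e_a$ and $e_b$ edges of the two kinds. If it contains a cycle of
$a$-edges, it does not occur. Otherwise it contributes
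\[
 \frac{(n)_v}{(n-1)_{e_a}\,(n)_{e_b}},\qquad (n)_j=n(n-1)\cdots(n-j+1),
\]
to the expectation. Put $x=1/n$ and $G(x)=\prod_{j=1}^J(1-jx)^2$. Summing
over the graphs, we find that $\frac1n(\EE\fix\sigma(w)-1)$ is a polynomial
in $x$ of degree at most $3J$, divided by $G(x)$. This also holds for $w=1$.
The expansion at $x=0$ is
\[
 1_{w=1}+(N(w)-1)x+O(x^2),
\]
where $N(1)=0$, and for $w\ne1$ the number $N(w)$ counts the graphs that
occur and are circles. If $w=w_0^j$ and $w_0$ is not a proper power, the
circular graphs correspond to the divisors of $j$. Let $\mathcal P$ consist
of the identity, the parabolic elements and the proper powers. Then $N(w)=1$
for $w\notin\mathcal P$, and always $|N(w)-1|\le1+|w|$.

Thus $\frac1n\EE\Tr T^2P(T)=F(1/n)/G(1/n)$ for $n>J$, where $\deg F\le3J$.
Write
\[
 F/G=\mathcal D_0(P)+\mathcal D_1(P)x+O(x^2).
\]
By Step 1, $|\frac1n\EE\Tr T^2P(T)|\le B:=CH^2\sup_{[-1,1]}|P|$ for every
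$n$. Let $\alpha=1/(36J^2)$ and $I=[0,\alpha]$. On $I$ we have
$1/2\le G\le1$, $|G'|\le CJ^2$ and $|G''|\le CJ^4$. Markov's inequality
gives $\sup_I|F'|\le18J^2\alpha^{-1}\sup_I|F|$. Every point of $I$ is within
$\alpha^2$ of a point $1/n\in I$, at which $|F|\le B$. Hence
$\sup_I|F|\le B+\frac12\sup_I|F|$. Using Markov's inequality twice more, we
get $|(F/G)^{(j)}|\le CJ^{4j}B$ on $I$ for $j=0,1,2$. Taylor's formula now
gives
\[
 \bigl|\EE\Tr T^2P(T)-n\mathcal D_0(P)-\mathcal D_1(P)\bigr|\le CJ^8B/n
\]
for $n\ge36J^2$. For smaller $n$ this follows from the bounds on the three
terms separately.

The Chebyshev coefficients of a smooth function $P$ on $[-1,1]$ are at most
$C(q+1)^{-10}\|P\|_{C^{10}}$. Summing over them, we see that $\mathcal D_0$
and $\mathcal D_1$ extend to distributions supported in $[-1,1]$, and that
\begin{equation}\label{eq:master}
 \bigl|\EE\Tr T^2P(T)-n\mathcal D_0(P)-\mathcal D_1(P)\bigr|
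 \le CH^{10}\|P\|_{C^{10}}/n
\end{equation}
for all smooth $P$ and all $n$.

\smallskip
{\it Step 3: $\mathcal D_0$ and $\mathcal D_1$ are supported in
$[-\rho,\rho]$.} We use the fact that a compactly supported distribution
$\mathcal D$ is supported in $[-\rho,\rho]$ if
$\limsup_m|\mathcal D(x^m)|^{1/m}\le\rho$ \cite[\S4]{CGTV}. Let
\[
 \mathcal N(r)=\int_{\mathcal F}1_H(z)\,
 \#\{w\in\mathcal P:\ d(z,wz)\le r\}\,dz .
\]
We estimate it by unfolding each conjugacy class.

Let $w_0$ be primitive hyperbolic with translation length $l$, and let
$j\ge2$. At distance $r'$ from the axis we have
$\sinh(d(z,w_0^jz)/2)=\cosh r'\,\sinh(jl/2)$. So the class of $w_0^j$
contributes at most $2l\sinh(r/2)/\sinh(jl/2)$, and nothing if $jl>r$. The
sum over $j\ge2$ is at most $Cle^{-l}e^{r/2}$. There are at most $Ce^{l}$
primitive classes of length at most $l$, by the prime geodesic theorem. The
hyperbolic elements of $\mathcal P$ thus contribute at most
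$C(1+r)^2e^{r/2}$.

For $a^j$ we have $\sinh(d(z,a^jz)/2)=|j|/y$, and only $y\le H$ counts. This
class contributes at most $2\sinh(r/2)/|j|$, and nothing if
$|j|>H\sinh(r/2)$. The other two cusps are alike. Altogether
$\mathcal N(r)\le C_H(1+r)^2e^{r/2}$.

Now $0\le k_m(z,z')\le1_H(z)k^{*m}(z,z')$, which vanishes for $d>m$. By
\eqref{eq:conv}, for $i=0,1$,
\[
 |\mathcal D_i(x^m)|\le C_H(m+2)\sum_{w\in\mathcal P}c_{x^m}(w)
 \le C_H(m+2)^5\rho^m .
\]
This proves the claim.

\smallskip
{\it Step 4: conclusion.} Take $H=n^{1/20}$ and $\eta=1/\log^2H$. Choose a
smooth $P\ge0$ that vanishes up to $\rho+\eta/2$ and equals $1$ from
$\rho+\eta$ on, with $\|P\|_{C^{10}}\le C\eta^{-10}$. By Step 3 and
\eqref{eq:master}, the probability that $T$ has an eigenvalue at least
$\rho+\eta$ is at most $Cn^{-1/2}\log^{20}n$. For large $n$ this is less than
$1$, and Step 1 completes the proof.
\end{proof}

\subsection{Definition of $M_n$.}
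Fix $\delta>0$, and let $n$ be large. Set
\[
 R=\log n,\quad \ell=\frac R{\sqrt{\log R}},\quad S=R-2\ell,\quad
 \nu=\Bigl(\frac12+\delta\Bigr)\frac{\log R}R,\quad \mu=\frac14-\nu^2 .
\]
Note that $\ell^{-2}=o(\nu^2)$ and $e^{\nu\ell}=R^{o(1)}$.

Let $g_c$ be the hyperbolic metric of the cover $X_n$ from Proposition
\ref{th:cover}. Its cusp over $\infty$ is $Z=\{y>1\}/(z\sim z+2n)$. Use the
coordinate $\zeta=e^{i\pi z/n}$ to fill in this cusp with a point $p$, and
put $M_n=X_n\cup\{p\}$. The Poincar\'e metric in the coordinate $\zeta$ is
\[
 g_b=\frac{4|d\zeta|^2}{(1-|\zeta|^2)^2}
 =\Bigl(\frac{\pi y/n}{\sinh(\pi y/n)}\Bigr)^2g_c .
\]
Let $(s,\theta)$ be its polar coordinates at $p$, so that
$\tanh(s/2)=e^{-\pi y/n}$, and write $B(r)=\{s<r\}$. For large $n$, the disc
$B(S+\ell)$ lies in $\{y>2\}\cup\{p\}$.

Put $\omega(s)=1+\eps\beta(s/\ell)$. We choose $\eps>0$ so that the first
Dirichlet eigenvalue of $(B(S),\omega g_b)$ is exactly $\mu$. For $\eps=0$
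this eigenvalue exceeds $1/4$. The test function
$\sin(\pi s/\ell)/\sqrt{\sinh s}$ on $B(\ell)$ shows that it is at most
$(1/4+\pi^2/\ell^2)/(1+\eps)$. So such an $\eps$ exists, and
\begin{equation}\label{eq:eps}
 \eps\le\frac{\nu^2+\pi^2/\ell^2}{\mu}=(4+o(1))\nu^2 .
\end{equation}
Give $M_n$ the smooth metric
\[
 g_n=\begin{cases}
 \beta(y)\,g_c+(1-\beta(y))\,\omega g_b&\text{on }Z\cup\{p\},\\
 g_c&\text{elsewhere.}\end{cases}
\]
It has the following properties.
\begin{itemize}
\item[(i)] It is conformal to $g_c$, and $g_n=(1+O(1/n))g_c$ outside $B(S)$.
\item[(ii)] Its curvature satisfies
$-1-o(\nu^2)\le K\le-(1+\eps)^{-1}+o(\nu^2)$. Indeed, $\omega g_b$ has
curvature $(-1+\frac12\Delta_{g_b}\log\omega)/\omega$, where
$\Delta_{g_b}\log\omega=O(\eps/\ell)$. On $1\le y\le2$ we have
$K=-1+O(n^{-2})$.
\item[(iii)] It descends to a metric on the sphere $Y_n=Y\cup\{p\}$, with two
cusps and a cone point of angle $2\pi/n$. The map $z\mapsto z+1$ induces an
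isometry of $Y_n$ that fixes $p$ and exchanges the two cusps.
\end{itemize}

\subsection{The first eigenfunction of $M_n$.}
On $B(S+\ell)$, the function $U(s)e^{ik\theta}/\sqrt{\sinh s}$ solves
$\Delta_{g_n}f=\mu f$ exactly when $U''=V_kU$, where
\[
 V_k=\frac14-\mu\,\omega(s)+\frac{k^2-1/4}{\sinh^2s}.
\]
For $k=0,1$, let $U_k$ be the regular solution, normalized by
$U_k\sim s^{k+1/2}$ as $s\to0$. By the choice of $\eps$, we have $U_0>0$ on
$(0,S)$ and $U_0(S)=0$. The next lemma keeps the nonradial modes above $\mu$.

\begin{lemma}\label{th:ode}
For large $n$, we have $U_1>0$ on $(0,S]$ and $U_1'(S)\ge0$.
\end{lemma}
\begin{proof}
The Wronskian $W=U_1'U_0-U_1U_0'$ satisfies $W(0)=0$ and
$W'=U_0U_1/\sinh^2s$. At a first zero $s_1\le S$ of $U_1$ we would have both
$W(s_1)>0$ and $W(s_1)=U_1'(s_1)U_0(s_1)\le0$. So $U_1>0$ on $(0,S]$, and $W$
increases there.

On $(0,1]$ we have $\mu\omega=\mu(1+\eps)\to1/4$ as $n\to\infty$. Hence
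$U_k(1)$ and $U_k'(1)$ are bounded, and $W(1)\ge c>0$. On $[1,2\ell]$ we have
$U_k''\le(\nu^2+\sinh^{-2}s)U_k$. Variation of constants and the inequality
$\sinh(\nu x)/\nu\le xe^{\nu x}$ give
\[
 \frac{U_k(s)}{se^{\nu s}}\le C+\int_1^s\frac r{\sinh^2r}\,
 \frac{U_k(r)}{re^{\nu r}}\,dr .
\]
By Gronwall's inequality, $U_k(2\ell)\le C\ell e^{2\nu\ell}=R^{1+o(1)}$.

On $[2\ell,S]$ we have
$V_k\ge\tilde\nu^2:=\nu^2-\frac14\sinh^{-2}(2\ell)$. Put
$\vartheta=\tilde\nu(S-2\ell)=(\frac12+\delta+o(1))\log R$. Suppose that
$U_1'(S)<0$. Integrating both equations backwards from $S$ gives
\[
 U_1(2\ell)\ge U_1(S)\cosh\vartheta,\qquad
 U_0(2\ell)\ge|U_0'(S)|\,\frac{\sinh\vartheta}{\tilde\nu}.
\]
Therefore
\[
 c\le W(S)=U_1(S)|U_0'(S)|
 \le C\nu\,U_0(2\ell)U_1(2\ell)\,e^{-2\vartheta}\le R^{-2\delta+o(1)},
\]
which is false for large $n$.
\end{proof}

Let $\chi_1=\cos\xi$ and $\chi_2=\sin\xi$, where $\xi$ is $0$ on $B(S)$, is
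$\pi/2$ outside $B(S+\ell)$, and is linear in $s$ in between. Define
\[
 \QQ(f)=\int_{M_n}\bigl(|\nabla f|^2-\mu f^2\bigr)\,dA_{g_n}.
\]

\begin{lemma}\label{th:positive}
Let $n$ be large, and let $f\in H^1(M_n)$ be smooth and nonzero. Suppose that
\begin{equation}\label{eq:constraints}
 \int_{X_n}\chi_2f\,dA_{g_c}=0,\qquad\int_0^{2\pi}f(2\ell,\theta)\,d\theta=0 .
\end{equation}
Then $\QQ(f)>0$.
\end{lemma}
\begin{proof}
Put $\kappa=\pi^2/(4\ell^2)=o(\nu^2)$ and
$\QQ'(F)=\QQ(F)-\kappa\int_{\{S<s<S+\ell\}}F^2$. Expanding the gradients
gives
\[
 \QQ(f)=\QQ'(\chi_1f)+\QQ'(\chi_2f).
\]
We show that each term is positive unless its argument vanishes.

The Dirichlet integral is conformally invariant. By Proposition
\ref{th:cover}, property (i) and the first condition in
\eqref{eq:constraints},
\[
 \QQ'(\chi_2f)\ge\bigl(\nu^2-CR^{-2}-\kappa-C/n\bigr)\|\chi_2f\|^2
 \ge\tfrac12\nu^2\|\chi_2f\|^2 .
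\]

For the other term, write $\chi_1f=\sum_kf_k(s)e^{ik\theta}$. The form $\QQ'$
is diagonal in this decomposition. For $k\ne0$, the function
$U=\sqrt{\sinh s}\,f_k$ is $O(s^{3/2})$ at $0$, and $V_k\ge V_1$. So the
$k$th term is at least $2\pi$ times
\begin{align*}
 \int_0^S&\bigl(|U'|^2+V_1|U|^2\bigr)
 +\int_S^{S+\ell}\bigl(|U'|^2+(V_1-\kappa)|U|^2\bigr)\\
 &=\int_0^SU_1^2\,\bigl|(U/U_1)'\bigr|^2+\frac{U_1'(S)}{U_1(S)}|U(S)|^2
 +\int_S^{S+\ell}\bigl(|U'|^2+(V_1-\kappa)|U|^2\bigr).
\end{align*}
By Lemma \ref{th:ode}, and since $V_1>\kappa$ on $[S,S+\ell]$, this is
positive unless $U=0$.

Finally, $f_0(2\ell)=0$ by the second condition in \eqref{eq:constraints}.
The part of $f_0$ in $B(2\ell)$ contributes positively unless it vanishes,
because the first Dirichlet eigenvalue of $B(2\ell)$ exceeds that of $B(S)$,
which is $\mu$. The same holds for the part in $2\ell<s<S+\ell$, because
$V_0>\kappa$ there.
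\end{proof}

\begin{proposition}\label{th:Mn}
For large $n$, the surface $(M_n,g_n)$ is of disc type and
$\lambda_1(M_n)\le\mu$.
\end{proposition}
\begin{proof}
The Dirichlet ground state of $B(S)$ is radial, so it descends to $Y_n$,
where its Rayleigh quotient is $\mu$. Fix a compactly supported function on
$Y$ with Rayleigh quotient less than $1/8$. For large $n$ the two functions
have disjoint supports. By (i) and the min-max principle, $Y_n$ has an
eigenfunction $\bar u$ with eigenvalue in $(0,\mu]$. Let $u$ be its lift to
$M_n$.

If $M_n$ had three independent eigenfunctions with eigenvalues at most $\mu$,
some nonzero combination would satisfy \eqref{eq:constraints} and $\QQ\le0$.
This contradicts Lemma \ref{th:positive}. So $\lambda_1(M_n)$ is simple, with
eigenfunction $u$.

We claim that $u(p)\ne0$. The angular mean of $u$ on $Z\cup\{p\}$ is a
regular solution of a radial eigenvalue equation. If $u(p)=0$, this mean
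vanishes identically, which gives the second condition in
\eqref{eq:constraints}. The measure $\chi_2\,dA_{g_c}-dA_{g_n}$ is carried by
$Z$ and is rotation invariant. So
$\int\chi_2u\,dA_{g_c}=\int u\,dA_{g_n}=0$, which is the first condition.
Lemma \ref{th:positive} then gives $\QQ(u)>0$, a contradiction.

Normalize $u(p)>0$. By simplicity, $\bar u$ is invariant under the isometry
in (iii). By Courant's theorem on $M_n$, the sets $\Omega_+=\{\bar u>0\}$ and
$\Omega_-=\{\bar u<0\}$ are connected and have connected preimages.

Suppose that every Jordan curve in $\Omega_-$ had $p$ and both cusps on the
same side. Then $\pi_1(\Omega_-)\to\pi_1(Y)$ would be trivial, and the
preimage of $\Omega_-$ would have $n$ components. Hence some Jordan curve in
$\Omega_-$ separates $p$ from a cusp. Since $\Omega_+$ is connected and
contains $p$, we have $\bar u\le0$ on the side of that cusp. As $\bar u$
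changes sign near each zero, in fact $\bar u<0$ there. By symmetry,
$\bar u<0$ near both cusps. Parts (a) and (c) of Lemma \ref{th:sphere} now
show that $u$ is of disc type.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}
Theorem \ref{th:hyp}(iii) gives a negatively curved metric of disc type in
genus $2$. Lemma \ref{th:handle} then gives one in every genus $\gamma\ge2$.

For large $\gamma$, take $n=2\gamma-1$. The Euler characteristic of $X_n$ is
$-n$, so that of $M_n$ is $2-2\gamma$. This number is even, so $M_n$ has an
even number of cusps. By Proposition \ref{th:Mn} and Lemma \ref{th:cusps},
joining them in pairs gives a closed surface of disc type. Its Euler
characteristic is still $2-2\gamma$, and with long enough necks its curvature
still satisfies (ii). By \eqref{eq:eps},
\[
 \frac{\max|K|}{\min|K|}\le1+(4+o(1))\nu^2
 =1+\bigl((1+2\delta)^2+o(1)\bigr)
 \Bigl(\frac{\log\log\gamma}{\log\gamma}\Bigr)^2 .
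\]
Rescale the metric so that $\max K=-1$. Since $\delta>0$ was arbitrary, the
theorem follows. \qed

\section{Conclusions}
Theorems \ref{th:hyp} and \ref{th:main} show that no bound on the ratio of
the extreme values of a negative curvature is a condition of the kind sought
in Problem \ref{pr:curv}. The next statement shows what a substantially
better rate in Theorem \ref{th:main} would entail. For $\eps=0$ it is due to
Fortier Bourque and Petri \cite[\S2]{FP}, and we follow their proof.

\begin{proposition}\label{th:barrier}
Let $g$ be a metric on a closed surface of genus $\gamma\ge2$ with
$-1-\eps\le K\le-1$. Suppose that the nodal set of a first eigenfunction
contains a circle bounding a disc. Then the hyperbolic metric $g_0$ conformal
to $g$ satisfies
\[
 \lambda_1(g_0)\ge\frac1{1+\eps}
 \Bigl(\frac14+\frac{\pi^2}{r^2}-\frac{4\pi^2}{r^3}\Bigr),
 \qquad\cosh r=2\gamma-1 .
\]
In particular, if $\eps\le c/\log^2\gamma$ with $c<4\pi^2$ fixed, then
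$\lambda_1(g_0)>1/4$ for large $\gamma$.
\end{proposition}
\begin{proof}
The disc contains a nodal domain, so its first Dirichlet eigenvalue is at
most $\lambda_1(g)$. By Gauss--Bonnet its area is less than $4\pi(\gamma-1)$,
the area of a hyperbolic disc of radius $r$. It lifts to the universal cover,
where $K\le-1$ implies the hyperbolic isoperimetric inequality
$L^2\ge4\pi A+A^2$ \cite{Osserman}. By Faber--Krahn symmetrization,
$\lambda_1(g)$ is at least the first Dirichlet eigenvalue of the hyperbolic
disc of radius $r$. This is at least $1/4+\pi^2/r^2-4\pi^2/r^3$ by
\cite[Theorem 5.6]{Savo}. The maximum principle, applied to the conformal
factor, gives $g_0\le(1+\eps)g$. Hence
$\lambda_1(g_0)\ge\lambda_1(g)/(1+\eps)$.
\end{proof}

Fortier Bourque and Petri \cite{FPlp} also proved the upper bound
$\lambda_1(g_0)\le1/4+(\pi^2+o(1))/\log^2\gamma$. A hyperbolic example of
large genus would therefore attain this bound asymptotically. We expect that
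there is none, but we cannot prove it. Two questions remain.

\begin{problem}
In which genera, other than $3$, does some hyperbolic surface have a first
eigenfunction of disc type? Are there only finitely many?
\end{problem}

\begin{problem}
Can the factor $(\log\log\gamma)^2$ be removed from Theorem \ref{th:main}?
\end{problem}

\end{document}
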